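\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\mathsf{Re}\,}
\newcommand{\im}{\mathsf{Im}\,}

\title[A short proof of the smoothing effect]{A short proof of the smoothing effect for time-degenerate Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Federico and Staffilani on well-posedness and Kato smoothing for time-degenerate Schr\"odinger operators with a complex first order term. The equation is conjugated by the exponential series of one explicit bounded operator. The proof uses no symbolic calculus, no Doi lemma and no G\aa rding inequality, and only the real part of the first order coefficient has to decay.
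\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the smoothing effect for the operator
\begin{equation}\label{op}
\mathcal L_\alpha=i\partial_t+t^\alpha\Delta_x+b(t,x)\cdot\nabla_x,\qquad (t,x)\in[0,T]\times\R^n,
\end{equation}
where $\alpha>0$ and the vector $b=(b_1,\dots,b_n)$ is complex valued and not necessarily small.

The main obstacle is the real part of $b$. In the $L^2$ energy identity it produces a term of order one which has no sign. The change of time $t\mapsto t^{\alpha+1}/(\alpha+1)$, used in \cite{FS,FR} when $b\equiv0$, removes the degeneracy but leaves this term in place.

For $\alpha=0$ the problem goes back to Mizohata \cite{M} and Doi \cite{D1,D2}; see also Kenig, Ponce, Rolvung and Vega \cite{KPRV}. For $\alpha>0$ the homogeneous Cauchy problem was studied by Cicognani and Reissig \cite{CR}. The smoothing estimates, recalled in Corollary \ref{cor} below, are the central result of Federico and Staffilani \cite{FS}. Their proof follows \cite{D2,KPRV}. Doi's lemma supplies a symbol $p(x,\xi)$, the symbol $e^p\la\xi\ra^s$ is quantized and used to define an equivalent norm on $H^s$, and the derivative of this norm is estimated by the symbolic calculus and the sharp G\aa rding inequality. A parametrix then leads back to the solution, and existence comes from an estimate for the adjoint problem. Pineau and Taylor \cite{PT} have simplified the nondegenerate large data theory, in a far more general setting, but they also work with the symbolic calculus and the sharp G\aa rding inequality. Direct multiplier arguments are available for small coefficients, see \cite{MMT}.

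Our approach is to exponentiate an operator instead of a symbol. We take
\begin{equation}\label{A}
A=\sum_{j=1}^n\phi(x_j)D_j(1-\Delta)^{-1/2},\qquad \phi(y)=\frac12\int_0^y(1+z^2)^{-\sigma/2}\,dz,\qquad \sigma>1,
\end{equation}
and conjugate the equation by the power series $e^{-MA}$, for a suitable constant $M$. This operator has the exact inverse $e^{MA}$, so neither an auxiliary norm nor a parametrix is needed. The conjugation is computed by the fundamental theorem of calculus. Up to bounded operators, it leaves the first order term unchanged and subtracts from $i\Delta$ a sum of squares multiplied by $M$. The first order term is then absorbed by the inequality $2yz\le y^2+z^2$. A single energy estimate gives uniqueness, existence and all three bounds of \cite{FS}. The only fact about commutators that we need is that commuting a power of $1-\Delta$ with a function gains one derivative, and we include its short proof.

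The ingredients have earlier sources. Absorbing the first order term by an exponential weight of order zero is the idea of Mizohata and Doi. Symbols built, like that of $A$, from primitives in the separate coordinates occur in the work of Doi \cite{D1} and Chihara \cite{Ch}. Conjugation by the operator exponential of a quantized escape function is a standard device in the theory of resonances, see Sj\"ostrand and Zworski \cite[Section 2]{SZ}. Our contribution is the observation that, when these ideas are combined, the pseudo-differential machinery can be dropped.

\subsection*{Notations}
We write $\la x\ra=(1+|x|^2)^{1/2}$, $D=(D_1,\dots,D_n)=-i\nabla_x$ and $\Lambda^s=(1-\Delta)^{s/2}$. The norm of $L^2(\R^n)$ is $\|\cdot\|$, that of $H^s=H^s(\R^n)$ is $\|u\|_s=\|\Lambda^su\|$, and $(\cdot,\cdot)$ is the $L^2$ product, extended to $H^{-s}\times H^s$. The space $C_b^\infty$ consists of the smooth functions that are bounded together with each of their derivatives.

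An operator has \emph{order $m$} if it is bounded from $H^{r+m}$ to $H^r$ for every $r\in\R$. We write $X\equiv Y$ if $X-Y$ has order $0$. Throughout, $\sigma>1$ is fixed and
\[
\lambda(x)=\la x\ra^{-\sigma},\qquad \tau=\frac{T^{\alpha+1}}{\alpha+1}.
\]

\subsection*{Smoothing effect estimates}
Our results concern the initial value problem
\begin{equation}\label{IVP}
\left\{\begin{array}{l}
\partial_tu=it^\alpha\Delta_xu+ib(t,x)\cdot\nabla_xu+f(t,x),\\
u(0,x)=u_0(x).
\end{array}\right.
\end{equation}
For $u\in L^\infty([0,T];H^s)$ we read \eqref{IVP} in integrated form, as an identity in $H^{s-2}$. The quantity to be estimated is
\[
\mathcal E_s(u)=\sup_{0\le t\le T}\|u(t)\|_s^2+\int_0^T\!\!\int_{\R^n}t^\alpha\lambda\,|\Lambda^{s+1/2}u|^2\,dx\,dt .
\]

\begin{theorem}\label{main}
Let $s\in\R$, let $b_1,\dots,b_n\in C([0,T];C_b^\infty(\R^n))$, and suppose that for some $\kappa\ge0$
\begin{equation}\label{H}
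|\re b(t,x)|\le\kappa\,t^\alpha\lambda(x)\qquad\text{on }[0,T]\times\R^n.
\end{equation}
Let $u_0$ and $f=f_1+f_2$ be such that
\[
\mathcal N_s:=\|u_0\|_s^2+\Big(\int_0^T\|f_1(t)\|_s\,dt\Big)^2+\int_0^T\!\!\int_{\R^n}t^{-\alpha}\lambda^{-1}|\Lambda^{s-1/2}f_2|^2\,dx\,dt<\infty .
\]
Then \eqref{IVP} has exactly one solution $u\in C([0,T];H^s)$, and
\begin{equation}\label{est}
\mathcal E_s(u)\le Ce^{C\tau}\mathcal N_s .
\end{equation}
\end{theorem}

Here and below, $C$ denotes constants that depend only on $n,s,\sigma,\kappa$ and on upper bounds for finitely many of the numbers $\sup_{t,x}(1+t^\alpha)^{-1}|\partial_x^\gamma b(t,x)|$. They do not otherwise depend on $T$. The theorem of Federico and Staffilani is the following special case.

\begin{corollary}[{\cite[Theorem 1.4]{FS}}]\label{cor}
Let $s\in\R$ and $u_0\in H^s$, and let $b_j\in C([0,T];C_b^\infty(\R^n))$ satisfy
\begin{equation}\label{HFS}
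|\partial_x^\gamma b_j(t,x)|\le c_\gamma\,t^\alpha\la x\ra^{-\sigma-|\gamma|},\qquad j=1,\dots,n.
\end{equation}
In each of the following cases \eqref{IVP} has exactly one solution $u\in C([0,T];H^s)$, and the stated bound holds.
\begin{itemize}
\item[(i)] For $f\in L^1([0,T];H^s)$,
\[
\sup_{0\le t\le T}\|u(t)\|_s\le Ce^{C(\tau+T)}\Big(\|u_0\|_s+\int_0^T\|f(t)\|_s\,dt\Big).
\]
\item[(ii)] For $f\in L^2([0,T];H^s)$,
\[
\mathcal E_s(u)\le Ce^{C(\tau+T)}\Big(\|u_0\|_s^2+\int_0^T\|f(t)\|_s^2\,dt\Big).
\]
\item[(iii)] For $\Lambda^{s-1/2}f\in L^2([0,T]\times\R^n;\,t^{-\alpha}\lambda^{-1}dt\,dx)$,
\[
\mathcal E_s(u)\le Ce^{C\tau}\Big(\|u_0\|_s^2+\int_0^T\!\!\int_{\R^n}t^{-\alpha}\lambda^{-1}|\Lambda^{s-1/2}f|^2\,dx\,dt\Big).
\]
\end{itemize}
\end{corollary}

The paper is arranged as follows. In Section \ref{sec:K} we conjugate the equation. In Section \ref{sec:est} we derive the energy estimate and prove Theorem \ref{main} and Corollary \ref{cor}. Section \ref{sec:rem} comments on the hypotheses and on the scope of the method. The commutator lemma is proved in the Appendix.

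\section{The conjugated operator: Commutator estimates}\label{sec:K}

Give degree $0$ to multiplication by a function $g\in C_b^\infty$, degree $1$ to $D_j$, and degree $r$ to $\Lambda^r$. A \emph{product of degree $m$} is a finite product of such factors whose degrees add up to $m$. By Lemma \ref{comm}, $g$ and $[D_j,g]=-i(\partial_jg)$ have order $0$, and $[\Lambda^r,g]$ has order $r-1$. All other pairs of factors commute. Hence a product of degree $m$ has order $m$, and exchanging two adjacent factors changes it by an operator of order $m-1$. In particular,
\begin{equation}\label{rule}
\text{\emph{the factors of a product of degree at most $1$ may be permuted modulo $\equiv$.}}
\end{equation}
If one of the factors is $b_j(t,\cdot)$ or its real part, the error is linear in that factor, and by Lemma \ref{comm} its norm on $L^2$ is at most $C(1+t^\alpha)$.

Since $\sigma>1$, the function $\phi$ in \eqref{A} belongs to $C_b^\infty(\R)$, so $A$ has order $0$. For $\theta\in\R$ the series $e^{\theta A}=\sum_k\theta^kA^k/k!$ therefore converges in operator norm on every $H^r$, and its inverse is $e^{-\theta A}$. We set
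\[
M=\kappa+1,\qquad E=e^{-MA},\qquad K=E\Lambda^s,\qquad S=\lambda^{1/2}\Lambda^{1/2},\qquad S^*=\Lambda^{1/2}\lambda^{1/2}.
\]
Then $K$ is an isomorphism from $H^{r+s}$ onto $H^r$ for every $r$, and $u$ solves \eqref{IVP} if and only if $v=Ku$ solves
\begin{equation}\label{IVPv}
\partial_tv=G(t)v+Kf,\quad v(0)=Ku_0,\qquad\text{where}\quad G(t)=K\big(it^\alpha\Delta-b\cdot D\big)K^{-1}.
\end{equation}

\begin{lemma}\label{key}
For $0\le t\le T$, $v\in H^2$ and $h\in L^2$,
\begin{gather}
\re(G(t)v,v)\le-t^\alpha\|Sv\|^2+C(1+t^\alpha)\|v\|^2,\label{diss}\\
\|SE^{-1}v\|\le C\big(\|Sv\|+\|v\|\big),\qquad |(ES^*h,v)|\le C\|h\|\big(\|Sv\|+\|v\|\big).\label{SE}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1: the conjugation.} For an operator $X$ of finite order put $X_\theta=e^{-\theta A}Xe^{\theta A}$. Differentiating in $\theta$ and integrating back gives
\begin{equation}\label{ftc}
X_\theta=X-\int_0^\theta[A,X]_{\theta'}\,d\theta'.
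\end{equation}
If $X$ is a sum of products of degree at most $1$, then $[A,X]\equiv0$ by \eqref{rule}. For such $X$, \eqref{ftc} yields
\begin{equation}\label{inv}
X_\theta\equiv X,\qquad\text{with bounds uniform in }0\le\theta\le M.
\end{equation}
Taking $\theta=M$ and $X=S$ or $X=S^*$, we get $SE^{-1}\equiv E^{-1}S$ and $ES^*\equiv S^*E$. This proves \eqref{SE}. Taking $X=\Lambda^s(b\cdot D)\Lambda^{-s}\equiv b\cdot D$, we get $K(b\cdot D)K^{-1}\equiv b\cdot D$.

For the Laplacian, the Leibniz rule gives
\begin{equation}\label{Q}
Q:=[A,i\Delta]=\sum_{j=1}^n\big(\la x_j\ra^{-\sigma}D_j-i\phi''(x_j)\big)D_j\Lambda^{-1}.
\end{equation}
This is a sum of products of degree at most $1$. By \eqref{ftc} for $i\Delta$ and \eqref{inv} for $Q$,
\[
K(i\Delta)K^{-1}=(i\Delta)_M=i\Delta-\int_0^MQ_\theta\,d\theta\equiv i\Delta-MQ .
\]
Since $\re(i\Delta v,v)=0$, we conclude that
\begin{equation}\label{G}
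\re(G(t)v,v)\le-Mt^\alpha\,\re(Qv,v)-\re(b\cdot Dv,v)+C(1+t^\alpha)\|v\|^2 .
\end{equation}

\emph{Step 2: the sign.} Let $w=(w_1,\dots,w_n)$ with $w_j=D_j\Lambda^{-1/2}v$. By \eqref{rule},
\[
\sum_j\Lambda^{-1/2}D_j\,\lambda\,D_j\Lambda^{-1/2}\equiv\lambda(\Lambda-\Lambda^{-1})\equiv S^*S,
\qquad
Q\equiv\sum_j\Lambda^{-1/2}D_j\,\la x_j\ra^{-\sigma}D_j\Lambda^{-1/2}.
\]
As $\la x_j\ra^{-\sigma}\ge\lambda(x)$, it follows that
\begin{equation}\label{good}
\Big|\int\lambda|w|^2dx-\|Sv\|^2\Big|\le C\|v\|^2,\qquad \re(Qv,v)\ge\|Sv\|^2-C\|v\|^2 .
\end{equation}
Write $b=p+iq$ with $p,q$ real. By \eqref{rule}, $p\cdot D\equiv\Lambda^{1/2}(p\cdot D)\Lambda^{-1/2}$. Hence \eqref{H}, the inequality $2yz\le y^2+z^2$ and \eqref{good} give
\[
|(p\cdot Dv,v)|\le\kappa t^\alpha\int\lambda\,|w|\,|\Lambda^{1/2}v|\,dx+C(1+t^\alpha)\|v\|^2
\le\kappa t^\alpha\|Sv\|^2+C(1+t^\alpha)\|v\|^2 .
\]
For the imaginary part, an integration by parts gives
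\[
|\re(iq\cdot Dv,v)|=\frac12\Big|\int(\operatorname{div}q)\,|v|^2dx\Big|\le C(1+t^\alpha)\|v\|^2 .
\]
We insert these two bounds and \eqref{good} in \eqref{G}. Since $M-\kappa=1$, we obtain \eqref{diss}.
\end{proof}

\section{The linear Cauchy problem: Smoothing estimates}\label{sec:est}

The next lemma uses only the scalar product of \eqref{IVPv} with $v$, so it applies to approximate solutions as well as to exact ones.

\begin{lemma}\label{energy}
Let $b$, $u_0$ and $f=f_1+f_2$ be as in Theorem \ref{main}. Suppose that $v\in L^\infty([0,T];H^2)$ is absolutely continuous with values in $L^2$, that $\|v(0)\|\le\|Ku_0\|$, and that
\[
(\partial_tv,v)=(Gv+Kf,v)\qquad\text{for almost every }t.
\]
Then $u=K^{-1}v$ satisfies \eqref{est}.
\end{lemma}

\begin{proof}
Put
\begin{equation}\label{h}
h=t^{-\alpha/2}\lambda^{-1/2}\Lambda^{s-1/2}f_2\in L^2([0,T]\times\R^n),
\end{equation}
so that $Kf=Kf_1+t^{\alpha/2}ES^*h$. By Lemma \ref{key},
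\begin{align*}
\frac{d}{dt}\|v\|^2&\le-2t^\alpha\|Sv\|^2+C(1+t^\alpha)\|v\|^2+C\|f_1\|_s\|v\|+Ct^{\alpha/2}\|h\|\big(\|Sv\|+\|v\|\big)\\
&\le-t^\alpha\|Sv\|^2+C(1+t^\alpha)\|v\|^2+C\|f_1\|_s\|v\|+C\|h\|^2 .
\end{align*}
Let $y(t)=\|v(t)\|^2+\int_0^tr^\alpha\|Sv(r)\|^2dr$ and $Y=\max_{[0,T]}y<\infty$. Then
\[
y'\le C(1+t^\alpha)y+C\|f_1\|_sY^{1/2}+C\|h\|^2 .
\]
Since $t^\alpha\ge1$ for $t\ge1$, we have $\int_0^T(1+t^\alpha)\,dt\le1+2\tau$. Gronwall's inequality gives
\[
Y\le Ce^{C\tau}\big(\mathcal N_s+\mathcal N_s^{1/2}Y^{1/2}\big),
\]
and so $Y\le Ce^{C\tau}\mathcal N_s$ with a larger $C$. Finally $\Lambda^su=E^{-1}v$ and $\lambda^{1/2}\Lambda^{s+1/2}u=SE^{-1}v$, so \eqref{SE} shows that $\mathcal E_s(u)\le C(1+\tau)Y$. This proves \eqref{est}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Uniqueness.} Let $u\in C([0,T];H^s)$ solve \eqref{IVP} with zero data. Then $u\in C^1([0,T];H^{s-2})$, and Lemma \ref{energy}, with $s-2$ in place of $s$, gives $u=0$.

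\smallskip
\emph{Bounded solutions.} We first show that for any $s\in\R$, $u_0\in H^s$ and $f\in L^1([0,T];H^s)$ there is a solution in $L^\infty([0,T];H^s)$. We use the Galerkin method. Let $\Pi_k$ be the Fourier projection onto $\{|\xi|\le k\}$. On the Hilbert space $\Pi_kL^2\subset H^2$ the operator $\Pi_kG(t)$ is bounded and depends continuously on $t$. Thus the linear ordinary differential equation
\begin{equation}\label{gal}
v_k(t)=\Pi_k\Big(Ku_0+\int_0^t(Gv_k+Kf)\,dt'\Big)
\end{equation}
has a solution on $[0,T]$. Since $\Pi_kv_k=v_k$, Lemma \ref{energy} applies to $v_k$, with $f_2=0$, and bounds it in $L^\infty([0,T];L^2)$ independently of $k$. A subsequence converges weakly-$*$ to some $v$ in that space.

The linear map $z\mapsto\int_0^tGz\,dt'$ is bounded, hence weakly continuous, from $L^2([0,T];L^2)$ to $L^2([0,T];H^{-2})$. On the latter space the $\Pi_k$ are self-adjoint and tend strongly to the identity. We may therefore pass to the weak limit in \eqref{gal}. So $v$ solves \eqref{IVPv}, and $K^{-1}v$ solves \eqref{IVP}.

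\smallskip
\emph{Regular data.} Let the data be as in the theorem, and suppose in addition that $u_0\in H^{s+2}$ and $f\in L^1([0,T];H^{s+2})$. The previous step gives a solution $u\in L^\infty([0,T];H^{s+2})$, and the equation shows that $\partial_tu\in L^1([0,T];H^s)$. Hence $u\in C([0,T];H^s)$, and Lemma \ref{energy} applied to $Ku$ gives \eqref{est}.

\smallskip
\emph{General data.} With $h$ as in \eqref{h}, choose smooth compactly supported functions such that $u_0^k\to u_0$ in $H^s$, $f_1^k\to f_1$ in $L^1([0,T];H^s)$ and $h^k\to h$ in $L^2([0,T]\times\R^n)$. Put
\[
f^k=f_1^k+t^{\alpha/2}\Lambda^{1/2-s}(\lambda^{1/2}h^k).
\]
The data $u_0^k,f^k$ are regular, and $f^k\to f$ in $L^1([0,T];H^{s-1/2})$. By \eqref{est} applied to differences, the corresponding solutions $u^k$ converge to some $u$ in $C([0,T];H^s)$, and $t^{\alpha/2}S\Lambda^su^k$ converges in $L^2([0,T]\times\R^n)$, necessarily to $t^{\alpha/2}S\Lambda^su$. Both \eqref{IVP} and \eqref{est} pass to the limit.
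\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The case $\gamma=0$ of \eqref{HFS} implies \eqref{H}. For (i) take $f_2=0$ in Theorem \ref{main}. For (ii) take $f_2=0$ and use $(\int_0^T\|f\|_s\,dt)^2\le T\int_0^T\|f\|_s^2\,dt$ and $T\le e^T$. For (iii) take $f_1=0$.
\end{proof}

\section{Final remarks}\label{sec:rem}

\noindent 1. Condition \eqref{H} is a time-weighted form of Doi's condition \cite{D1,D2}. Unlike \eqref{HFS}, it does not ask $\im b$ or the derivatives of $b$ to decay in $x$ or to be $O(t^\alpha)$.

\medskip
\noindent 2. The special form of $t^\alpha$ was used only to bound $\int_0^T(1+t^\alpha)\,dt$. The same proof works if $t^\alpha$ is replaced everywhere by a continuous function $a(t)\ge0$, and $\tau$ by $\int_0^T(1+a)\,dt$, with the convention that $f_2$ and $h$ vanish where $a$ does. One may also replace $\Delta$ in \eqref{op} by $\sum_j\varepsilon_j\partial_j^2$ with $\varepsilon_j=\pm1$. It suffices to use $\varepsilon_j\phi(x_j)$ in \eqref{A}, which leaves the commutator \eqref{Q} unchanged. For the linear problem, this gives the extension to time coefficients of constant sign suggested in \cite[Section 7]{FS}.

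\medskip
\noindent 3. We have treated only the linear theorem. The nonlinear results of \cite[Section 6]{FS} take Corollary \ref{cor} as their input, and we do not reprove them. The choice \eqref{A} relies on the leading coefficients being independent of $x$, so our argument does not replace Doi's construction for variable metrics.

\appendix
\section{}

The following lemma is classical. We prove it by means of the usual resolvent formula for fractional powers.

\begin{lemma}\label{comm}
Let $g\in C_b^\infty(\R^n)$ and $m\in\R$. Then multiplication by $g$ has order $0$, and $[\Lambda^m,g]$ has order $m-1$. Each of the corresponding operator norms is at most $c\sum_{|\gamma|\le N}\|\partial^\gamma g\|_{L^\infty}$, with $c$ and $N$ independent of $g$.
\end{lemma}

\begin{proof}
Multiplication by $g$ is bounded on $H^r$ for $r=0,1,2,\dots$ by the Leibniz rule, and then for all real $r$ by interpolation and duality. It follows that $B=[\Delta,g]=2\nabla g\cdot\nabla+(\Delta g)$ has order $1$.

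The identities
\[
[\Lambda^{m+m'},g]=\Lambda^m[\Lambda^{m'},g]+[\Lambda^m,g]\Lambda^{m'},\qquad
[\Lambda^{-m},g]=-\Lambda^{-m}[\Lambda^m,g]\Lambda^{-m}
\]
show that the exponents $m$ for which the lemma holds form an additive group. So it is enough to treat $m=-2\nu$ with $0<\nu<1$. Let $R_\mu=(\mu+1-\Delta)^{-1}$ for $\mu>0$. On the Fourier side, the substitution $\mu=\la\xi\ra^2\mu'$ gives
\[
\Lambda^{-2\nu}=c_\nu\int_0^\infty\mu^{-\nu}R_\mu\,d\mu,\qquad
\int_0^\infty\mu^{-\nu}\|R_\mu u\|_r^2\,d\mu=c_\nu'\|u\|_{r-1-\nu}^2,
\]
with finite positive constants $c_\nu,c'_\nu$. Moreover $[R_\mu,g]=R_\mu BR_\mu$. Let $\beta_r$ be the norm of $B:H^{r+1}\to H^r$. For Schwartz functions $u,v$, the Cauchy--Schwarz inequality in $\mu$ yields
\[
|([\Lambda^{-2\nu},g]u,v)|\le c_\nu\beta_r\int_0^\infty\mu^{-\nu}\|R_\mu u\|_{r+1}\|R_\mu v\|_{-r}\,d\mu
\le c_\nu c_\nu'\beta_r\,\|u\|_{r-\nu}\|v\|_{-r-1-\nu}.
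\]
Thus $[\Lambda^{-2\nu},g]$ is bounded from $H^{r-\nu}$ to $H^{r+1+\nu}$ for every $r$, that is, it has order $-2\nu-1$. Every bound above has the stated dependence on $g$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ch} H. Chihara, \emph{Gain of analyticity for semilinear Schr\"odinger equations}, J. Differential Equations 246 (2009), 681--723; arXiv:0708.2154.

\bibitem{CR} M. Cicognani and M. Reissig, \emph{Well-posedness for degenerate Schr\"odinger equations}, Evol. Equ. Control Theory 3 (2014), 15--33.

\bibitem{D1} S. Doi, \emph{On the Cauchy problem for Schr\"odinger type equations and the regularity of solutions}, J. Math. Kyoto Univ. 34 (1994), 319--328.

\bibitem{D2} S. Doi, \emph{Remarks on the Cauchy problem for Schr\"odinger-type equations}, Comm. Partial Differential Equations 21 (1996), 163--178.

\bibitem{FR} S. Federico and M. Ruzhansky, \emph{Smoothing and Strichartz estimates for degenerate Schr\"odinger-type equations}, Nonlinear Anal. 242 (2024); arXiv:2005.01622.

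\bibitem{FS} S. Federico and G. Staffilani, \emph{Smoothing effect for time-degenerate Schr\"odinger operators}, J. Differential Equations 298 (2021), 205--247. Numbering refers to arXiv:2001.06708.

\bibitem{KPRV} C. E. Kenig, G. Ponce, C. Rolvung and L. Vega, \emph{Variable coefficient Schr\"odinger flows for ultrahyperbolic operators}, Adv. Math. 196 (2005), 373--486.

\bibitem{MMT} J. L. Marzuola, J. Metcalfe and D. Tataru, \emph{Quasilinear Schr\"odinger equations I: Small data and quadratic interactions}, Adv. Math. 231 (2012), 1151--1172.

\bibitem{M} S. Mizohata, \emph{On the Cauchy Problem}, Academic Press, 1985.

\bibitem{PT} B. Pineau and M. A. Taylor, \emph{Low regularity solutions for the general quasilinear ultrahyperbolic Schr\"odinger equation}, arXiv:2310.19221.

\bibitem{SZ} J. Sj\"ostrand and M. Zworski, \emph{Fractal upper bounds on the density of semiclassical resonances}, Duke Math. J. 137 (2007), 381--459; arXiv:math/0506307.

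\end{thebibliography}

\end{document}
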